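# WELL-ORDERED DEGREES IN THE LAVER AND MILLER MODELS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We consider countable support iterations of arbitrary length.

1. If every iterand is Laver forcing or Miller forcing, then every intermediate model has the same reals as some stage of the iteration. In particular, in the Laver and Miller models over $L$ the degrees of constructibility of reals are well-ordered in type $\omega_2$.
2. The minimality property of intermediate stages asked about by Goldstern and Goto holds at every stage of a Laver iteration. In a Mathias iteration it holds at stage $0$ and fails at all later stages.

## §0. Introduction

In this paper we determine which reals can be constructed from a given real in an iterated Laver or Miller extension. Laver [10] introduced his iteration to prove the consistency of Borel's conjecture, and Miller [13] introduced rational perfect set forcing. A single real of either kind has minimal degree. We show that iterating these forcings creates no degrees other than the obvious ones: the degree of a real depends only on the stage at which it appears.

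**0.1 Definition:** Let $\langle P_\alpha,Q_\alpha:\alpha<\kappa\rangle$ be a countable support iteration, where $\kappa$ is any nonzero ordinal. It is a *tree iteration* if each $Q_\alpha$ is Laver forcing or Miller forcing. It is a *Mathias iteration* if each $Q_\alpha$ is Mathias forcing.

Given a generic $G\subseteq P_\kappa$, we write $V_\alpha=V[G_\alpha]$, and $r_\alpha$ is the real added by $Q_\alpha$. For a real $x\in V[G]$ let
$$\delta(x):=\min\{\alpha:x\in V_\alpha\}.$$

The closest earlier results are the following.

**0.2 Fact:**

(a) A Laver real has minimal degree over the ground model (Gray [5], see also Groszek [6]). So does a Miller real [13].

(b) After $\omega_2$ Sacks reals are added to $L$ with countable support, the degrees of constructibility of reals have order type $\omega_2$. (See [2], [12], [7], and [9] for non-wellfounded iterations.)

**0.3 Remark:** The proofs of (b) split a condition into finitely many pieces and shrink the pieces until they force a given new real into disjoint clopen sets. This step fails for infinitely branching trees. Let $x=0^{r_1(0)}1\,0^{r_1(1)}1\cdots$. Below any condition whose stem at coordinate $1$ is empty, the possible values of $x$ accumulate at the zero sequence. So no two such conditions force $x$ into disjoint clopen sets.

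Goldstern and Goto [4, §6] consider weaker forms of minimality.

**0.4 Definition:** A function $r\in\omega^\omega\cap V[G]$ is *d-minimal* over $V$ if for every real $x\in V[G]\setminus V$ there is $y\in V[x]$ with $r<^*y$. It is *b-minimal* if we only require $r(n)<y(n)$ for infinitely many $n$.

They ask about long iterations, and they state the following strengthened form of their question. (Mathias reals are identified with their increasing enumerations.)

**0.5 Question:** Consider an iteration of Laver forcing or of Mathias forcing. Let $\alpha<\kappa$, and let $x\in V[G]\setminus V_\alpha$ be a real. Must $V[x]$ contain a function that exceeds $r_\alpha$ infinitely often? In the Mathias case, must it contain one that dominates $r_\alpha$?

Our main theorem, proved in 3.2, says that for tree iterations much more is true.

**0.6 Theorem:** Let $G$ be generic for a tree iteration, and let $x,z\in 2^\omega\cap V[G]$. Then the following are equivalent:

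1. $\delta(z)\le\delta(x)$.
2. $z\in V[x]$.
3. $z=H(x)$ for some Borel function $H$ coded in $V$.

In 3.4 we extend this to arbitrary intermediate models.

**0.7 Theorem:** Let $G$ be generic for a tree iteration, and let $W$ be a transitive model of ZFC with $V\subseteq W\subseteq V[G]$. Let $\delta$ be least such that $W\subseteq V_\delta$. Then $W$ and $V_\delta$ have the same reals. If $\delta$ is countable, then $W=V_\delta$.

**0.8 Corollary:**

(a) After a tree iteration of length $\omega_2$ over $L$, the degrees of constructibility of reals are well-ordered in type $\omega_2$. In particular, this is consistent with Borel's conjecture.

(b) In a Laver iteration, if $x\notin V_\alpha$ then $r_\alpha\in V[x]$. So 0.5 has a positive answer for Laver forcing, and we obtain the characterization proposed in [4]:
$$2^\omega\cap V_\alpha=\{x\in2^\omega:\forall y\in\omega^\omega\cap V[x]\ \ y<^*r_\alpha\}.$$

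(c) It is consistent with $\mathfrak b=\aleph_2$ that $2^\omega\times2^\omega$ is covered by the graphs of $\aleph_1$ Borel functions and their reflections in the diagonal.

Proof: (a) All reals appear before stage $\omega_2$, and $\delta(r_\alpha)=\alpha+1$. So by 0.6, $\delta$ induces an isomorphism of the degrees with a cofinal subset of $\omega_2$.

(b) If $x\notin V_\alpha$, then $\delta(x)\ge\delta(r_\alpha)$, so $r_\alpha$ and $r_\alpha+1$ are in $V[x]$. If $x\in V_\alpha$, then $r_\alpha$ dominates every function in $V[x]$.

(c) Iterate Laver forcing $\omega_2$ times over a model of CH, and take all Borel functions coded in the ground model. ∎

For comparison with (c), at least $\mathfrak d$ functions are needed if they have to be continuous [3].

In §4 we settle the Mathias case of 0.5.

**0.9 Theorem:** Let $G$ be generic for a Mathias iteration.

1. If $x\in V[G]\setminus V$ is a real, then $V[x]$ contains an infinite subset of $r_0$. Hence $r_0$ is d-minimal over $V$.
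2. If $1\le\alpha<\kappa$, then there is a real $x\notin V_\alpha$ such that $y<^*r_\alpha$ for all $y\in\omega^\omega\cap V[x]$.

The proofs have two steps. We first represent a name by a continuous function on a countable product of compact spaces. This repackages Laver's pure decision lemmas [10]. The limit points that we add to a tree correspond to the limit reals of Laver and Gray, and to the rationals in Miller's rational perfect sets. We then thin out the trees, so that each time the real moves away from its current limit value, it reveals an initial segment of a generic real.

**0.10 Notation:** We write $q\le p$ if $q$ is stronger than $p$. A condition in an iteration is understood to have the trivial value outside its support.

A *tree* is a nonempty subset of $\omega^{<\omega}$ closed under initial segments, and $[T]$ is the set of infinite branches of $T$. We let $\mathrm{succ}_T(s):=\{i:s^\frown i\in T\}$. A node is *splitting* if this set is infinite. If $g$ is a function on a set $S$ of ordinals, then $g{\restriction}\beta$ is its restriction to $S\cap\beta$.

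## §1. Some standard facts

The material of this section is known, at least in other notation. We arrange it so that it covers all three forcing notions.

**1.1 Definition:** (1) A *Miller tree* is a tree in which every node has one or infinitely many immediate successors, and every node has a splitting extension. Its *stem* is its shortest splitting node. It is a *Laver tree* if all nodes extending the stem are splitting. A *full tree* is a Laver tree with empty stem.

For a Miller tree $T$, let $T\langle\emptyset\rangle$ be the stem. Let $T\langle s^\frown i\rangle$ be the shortest splitting node extending $T\langle s\rangle^\frown k$, where $k$ is the $i$th element of $\mathrm{succ}_T(T\langle s\rangle)$, counting from $0$. Each $r\in[T]$ equals $\bigcup_nT\langle g{\restriction}n\rangle$ for a unique $g\in\omega^\omega$, called the *index* of $r$ in $T$.

If $U$ is full, then $T\circ U$ is the tree generated by $\{T\langle s\rangle:s\in U\}$. It is a Miller tree, and a Laver tree if $T$ is one. Its branches are the branches of $T$ with index in $[U]$.

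(2) A *Mathias condition* is a pair $(a,A)$, where $a\subseteq\omega$ is finite and $A=\{A(0)<A(1)<\cdots\}$ lies above $a$. If $a\subseteq r\subseteq a\cup A$, the *index* of $r$ in $(a,A)$ is $\{i:A(i)\in r\}$. For infinite $U\subseteq\omega$ let $(a,A)\circ U:=(a,\{A(i):i\in U\})$.

**1.2 Definition:** We define a compact space $K$, finite sets $E_n\subseteq K$, and continuous maps $\pi_n:K\to E_n$.

(1) For Laver and Miller forcing, let $K:=\omega^{\le\omega}$. We identify each point with the set of its finite initial segments. This makes $K$ a closed subspace of $\mathcal P(\omega^{<\omega})$. In this topology,
$$\lim_{i\to\infty}s^\frown i=s\qquad\text{and}\qquad\lim_{n\to\infty}g{\restriction}n=g.$$
Let $E_n$ consist of the sequences of length at most $n$ with entries below $n$. Let $\pi_n(w)$ be the longest initial segment of $w$ in $E_n$.

(2) For Mathias forcing, let $K:=\mathcal P(\omega)$, $E_n:=\mathcal P(n)$ and $\pi_n(w):=w\cap n$.

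**1.3 Definition:** (1) For trees, $T'\le_nT$ means that $T'\subseteq T$ and $T'\langle s\rangle=T\langle s\rangle$ for all $s\in E_n$. For $s\in E_n$, the *component* $T^{n,s}$ is the tree generated by $\{T\langle t\rangle:t\in\omega^{<\omega},\ \pi_n(t)=s\}$. Its stem is $T\langle s\rangle$.

(2) For Mathias conditions, $(a',A')\le_n(a,A)$ means that $a'=a$, $A'\subseteq A$, and $A'(i)=A(i)$ for $i<n$. The components are
$$(a,A)^{n,s}:=\bigl(a\cup\{A(i):i\in s\},\ \{A(i):i\ge n\}\bigr).$$

In all cases, $\le_0$ is extension without change of the stem.

**1.4 Fact:** Let $p$ be a Laver, Miller or Mathias condition, and let $s\in E_n$.

1. The components $p^{n,t}$, $t\in E_n$, form a maximal antichain below $p$. If $g$ is the index of the generic real in $p$, then $p^{n,s}$ forces $\pi_n(g)=s$.
2. If $q\le_np$ and $m\ge n$, then $q^{m,s}\le_0p^{n,s}$.
3. If $u\le_0p^{n,s}$, then there is $q\le_np$ with $q^{n,s}=u$. For trees, the other components can be left unchanged.
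4. Every sentence is decided by some $q\le_0p$.
5. The orders $\le_n$ witness Axiom A.

Clauses (1) and (2) follow from the definitions. For (3), take the union of $u$ and the other components in the tree case. In the Mathias case, keep the first $n$ elements of $A$ and replace the rest by the infinite part of $u$. For (4) and (5) see [10], [13], [11] and [1].

For the rest of this section, fix a tree iteration or a Mathias iteration.

**1.5 Definition:** A *state* on a set $S$ is a function $\sigma:S\to\bigcup_nE_n$ with $\sigma(\beta)=\emptyset$ for all but finitely many $\beta$. We identify states that differ only by coordinates with value $\emptyset$. For finite $F\subseteq\kappa$, let $\Sigma(F,n)$ be the finite set of states on $F$ with values in $E_n$.

We write $q\le_{F,n}p$ if $q\le p$ and $q{\restriction}\beta\Vdash q(\beta)\le_np(\beta)$ for all $\beta\in F$. For $\sigma\in\Sigma(F,n)$, the *component* $p^{F,n,\sigma}$ is obtained from $p$ by replacing $p(\beta)$, for each $\beta\in F$, with a name for $p(\beta)^{n,\sigma(\beta)}$. By 1.4(1), these components form a maximal antichain below $p$.

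**1.6 Fact:** (See [1], [14].)

1. Suppose that $p_{n+1}\le_{F_n,n}p_n$, where the finite sets $F_n$ increase and their union $S$ contains the support of every $p_n$. Then there is $q$, with support contained in $S$, such that $q\le_{F_n,n}p_n$ for all $n$.
2. If $p\Vdash\dot a\in V$, then some $q\le_{F,n}p$ forces $\dot a$ into a countable set from $V$.
3. $P_\kappa$ is proper, so every countable set of ordinals in $V[G]$ is covered by a countable set from $V$. No real first appears at a stage of uncountable cofinality.
4. Over $V_\alpha$, the rest of the forcing is equivalent to a countable support iteration of the same kind.

**1.7 Lemma:** Let $\sigma\in\Sigma(F,n)$.

1. If $q\le_{F,n}p$, $F'\supseteq F$ and $n'\ge n$, then $q^{F',n',\sigma}\le_{F,0}p^{F,n,\sigma}$.
2. If $u\le_{F,0}p^{F,n,\sigma}$, then there is $q\le_{F,n}p$ with $q^{F,n,\sigma}\le_{F,0}u$. In a tree iteration with $0\in F$, we can also have $p^{F,n,\tau}\le_{F,0}q^{F,n,\tau}$ whenever $\tau(0)\neq\sigma(0)$.
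3. Every sentence $\varphi$ is decided by some $q\le_{F,0}p$.
4. For every sentence $\varphi$ there is $q\le_{F,n}p$ such that every $q^{F,n,\tau}$ decides $\varphi$.

Proof: (1) follows from 1.4(2).

(2) Define the name $q(\beta)$ by cases. If $u{\restriction}\beta\notin G_\beta$, it is $p(\beta)$. If $u{\restriction}\beta\in G_\beta$ and $\beta\notin F$, it is $u(\beta)$. If $u{\restriction}\beta\in G_\beta$ and $\beta\in F$, it is the condition obtained from $p(\beta)$ and $u(\beta)$ by 1.4(3). Then $q\le_{F,n}p$, and induction on $\beta$ gives $q^{F,n,\sigma}\le_{F,0}u$.

For the second assertion, the component $p(0)^{n,\tau(0)}$ has not changed, and it is incompatible with $u(0)$. So below it the first case applies at every $\beta>0$.

(3) We use induction on $|F|$, for all lengths of the iteration. The case $F=\emptyset$ is trivial. Let $\beta=\max F$. Below $p{\restriction}(\beta+1)$, choose a $P_{\beta+1}$-name $\dot u$ for a ground model condition $u\le p$ that decides $\varphi$ and satisfies $u{\restriction}(\beta+1)\in G_{\beta+1}$. By 1.6(2), some $p'\le_{F,0}p{\restriction}(\beta+1)$ leaves only countably many possibilities for $\dot u$.

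Let $q(\beta)$ be a name for a $\le_0$-extension of $p'(\beta)$ that decides whether $\dot u$ forces $\varphi$. By induction choose $q{\restriction}\beta\le_{F\cap\beta,0}p'{\restriction}\beta$ deciding which alternative holds. For $\gamma>\beta$ in the support of a possible value of $\dot u$, let $q(\gamma)$ be a name for $\dot u(\gamma)$. Then $q\le_{F,0}p$ and $q\Vdash\dot u\in G$, so $q$ decides $\varphi$.

(4) Apply (3) and (2) to each component in turn. By (1), earlier decisions persist. ∎

**1.8 Definition and Fact:** Let $\dot x$ be a name for an element of $2^\omega$. Let $\langle F_n:n<\omega\rangle$ be an increasing sequence of finite sets, with $0\in F_0$, whose union $S$ contains the support of $q$. We say that $(q,\langle F_n\rangle)$ *reads* $\dot x$ if $q^{F_n,n,\sigma}$ decides $\dot x(n)$ for all $n$ and all $\sigma\in\Sigma(F_n,n)$.

In this situation we define $f:K^S\to2^\omega$ by
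$$f(w)(n):=\text{the value of $\dot x(n)$ decided by }q^{F_n,n,\sigma},\quad\text{where }\sigma=\langle\pi_n(w(\beta)):\beta\in F_n\rangle.$$
For $\beta\in S$, let $g(\beta)$ be the index of $r_\beta$ in $q(\beta)$. Below $q$, the sequence $g{\restriction}\beta$ is given by a $P_\beta$-name. We have:

1. $f$ is continuous on the compact space $K^S$, and $q\Vdash\dot x=f(g)$.
2. If $\dot x$ is a $P_\delta$-name, then $f(w)$ depends only on $w{\restriction}\delta$.
3. Given $p$ and finitely many names, there is a pair $(q,\langle F_n\rangle)$ with $q\le p$ that reads all of them.

Proof: (1) holds because each $\pi_n$ is continuous, and by 1.4(1). For (2), the decision about $\dot x(n)$ is already made by $q^{F_n,n,\sigma}{\restriction}\delta$, which depends only on $\sigma{\restriction}\delta$.

For (3), use 1.7(4) to choose $p_{n+1}\le_{F_n,n}p_n$ whose components decide the $n$th bits of the given names. Choose the $F_n$ by bookkeeping, and apply 1.6(1) and 1.7(1). ∎

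## §2. Continuous functions on products of trees

There is no forcing in this section. Throughout, $K=\omega^{\le\omega}$, $S$ is a countable set, and $f:K^S\to2^\omega$ is continuous. We will thin out the coordinates so that

(a) the value of $f$ determines a distinguished coordinate, unless it is the value of $f$ at a state;

(b) if $S$ is well-ordered, the same is true of every coordinate, relative to the earlier ones.

**2.1 Lemma:** Let $0$ be a distinguished element of $S$. Let $T_\gamma$ ($\gamma\in S$) be full trees, let $F\subseteq S\setminus\{0\}$ be finite, and let $k<\omega$. Then there are

- a full tree $U\subseteq T_0$,
- full trees $U^b_\gamma\subseteq T_\gamma$, for $b\in[U]$ and $\gamma\neq0$, with $U^b_\gamma\le_kT_\gamma$ when $\gamma\in F$,
- a Borel function $D:2^\omega\to\omega^\omega$,

with the following property. Suppose that $g(0)=b\in[U]$ and $g(\gamma)\in[U^b_\gamma]$ for all $\gamma\ne0$. Then at least one of the following holds:

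(i) $D(f(g))=b$.

(ii) $f(g)=f(\sigma)=f(\tau)$ for some states $\sigma,\tau$ with $\sigma(0)\neq\tau(0)$.

Moreover, $U$, $U^b_\gamma$ and $D(x)$ are Borel functions of $b$, $x$, the given trees, and the values of $f$ at the states.

Proof: At step $t$ we will have a finite tree $A_t\subseteq T_0$. For $s\in A_t$ and $\gamma\neq0$ we will also have a finite tree $A^s_{t,\gamma}\subseteq T_\gamma$, which equals $\{\emptyset\}$ for all but finitely many $\gamma$. These determine a finite set of states
$$\Sigma_t:=\{\sigma:\sigma(0)\in A_t\text{ and }\sigma(\gamma)\in A^{\sigma(0)}_{t,\gamma}\text{ for all }\gamma\ne0\}.$$
Let $m_t$ be the least number, larger than all earlier $m_{t'}$, such that distinct members of $f[\Sigma_t]$ have distinct restrictions to $m_t$.

We begin with $A_0:=\{\emptyset\}$. We let $A^\emptyset_{0,\gamma}:=\{T_\gamma\langle u\rangle:u\in E_k\}$ for $\gamma\in F$, and $A^\emptyset_{0,\gamma}:=\{\emptyset\}$ for the other $\gamma$.

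Each step is of one of two kinds, and has a *label* $\lambda_t\in A_{t+1}$.

*First kind, at $s\in A_t$.* Add a new node $s^\frown i\in T_0$ to $A_t$. Put $A^{s^\frown i}_{t+1,\gamma}:=A^s_{t,\gamma}$ for all $\gamma\ne0$. The label is $s^\frown i$.

*Second kind, at $(s,\gamma,u)$, where $s\in A_t$ and $u\in A^s_{t,\gamma}$.* Add a new node $u^\frown i\in T_\gamma$ to $A^s_{t,\gamma}$. The label is $s$.

All other trees stay as they are. In both cases, every $\sigma'\in\Sigma_{t+1}\setminus\Sigma_t$ satisfies $\sigma'(0)=\lambda_t$. It comes from a state $\sigma\in\Sigma_t$, its *parent*, by appending $i$ at the coordinate being changed. We take the least eligible $i$ such that
$$f(\sigma'){\restriction}m_t=f(\sigma){\restriction}m_t\quad\text{for every new state $\sigma'$ with parent }\sigma.\tag{$*$}$$
There is such an $i$. Indeed, the trees $T_\gamma$ are full, there are only finitely many parents, and $\sigma'$ tends to its parent as $i\to\infty$.

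We group the steps into rounds. Fix a list of all $s\in\omega^{<\omega}$ and all pairs $(\gamma,u)\in(S\setminus\{0\})\times\omega^{<\omega}$, in which each item occurs infinitely often.

- In a round for $s$, make a step of the first kind at $s$, provided that $s$ is in the current tree $A_t$.
- In a round for $(\gamma,u)$, go through all $s\in A_t$ with $u\in A^s_{t,\gamma}$, in a fixed order, and make a step of the second kind at $(s,\gamma,u)$. The tree $A_t$ does not change during this round.

Let $U:=\bigcup_tA_t$. This is a full tree. For $b\in[U]$, let $b_t$ be the longest initial segment of $b$ in $A_t$, and put
$$B_{t,\gamma}:=A^{b_t}_{t,\gamma},\qquad U^b_\gamma:=\bigcup_tB_{t,\gamma}.$$
If $b_{t+1}\ne b_t$, then step $t$ was of the first kind at $b_t$, so $B_{t+1,\gamma}=B_{t,\gamma}$. Hence the trees $B_{t,\gamma}$ increase with $t$. Once $u$ belongs to them, every later round for $(\gamma,u)$ gives it a new successor. So $U^b_\gamma$ is full. For $\gamma\in F$ it contains $T_\gamma\langle u\rangle$ for all $u\in E_k$, and therefore $U^b_\gamma\le_kT_\gamma$.

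Next we define $D$. For $x\in2^\omega$, let $y_t(x)$ be the unique $y\in f[\Sigma_t]$ with $y{\restriction}m_t=x{\restriction}m_t$, if there is one. Put
$$D(x):=\bigcup\{\lambda_t:y_{t+1}(x)\neq y_t(x)\},$$
provided that all $y_t(x)$ are defined and this union belongs to $\omega^\omega$. Otherwise let $D(x)$ be the zero sequence. Every choice above was the least one satisfying a Borel condition, which gives the last assertion of the lemma.

Now let $g$ be as in the lemma, and let $x:=f(g)$. Define $\sigma_t\in\Sigma_t$ as follows: $\sigma_t(0):=b_t$, and $\sigma_t(\gamma)$ is the longest initial segment of $g(\gamma)$ in $B_{t,\gamma}$. Then:

1. $\sigma_t\to g$ in $K^S$, because every finite initial segment of $g(\gamma)$ eventually enters the relevant tree.
2. Either $\sigma_{t+1}=\sigma_t$, or $\sigma_{t+1}$ is a new state with parent $\sigma_t$. In the second case $\lambda_t=b_{t+1}$.

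By (2) and $(*)$, we have $f(\sigma_{t'}){\restriction}m_t=f(\sigma_t){\restriction}m_t$ for all $t'\ge t$. By (1) and continuity, $x{\restriction}m_t=f(\sigma_t){\restriction}m_t$. So
$$y_t(x)=f(\sigma_t)\quad\text{for all }t.$$

Suppose that $f(\sigma_{t+1})\neq f(\sigma_t)$ for infinitely many $t$. By (2), each such $t$ has $\lambda_t=b_{t+1}$. The lengths of the $b_t$ tend to infinity, so $D(x)=b$, and (i) holds.

Otherwise $f(\sigma_t)$ is eventually constant, and by (1) its eventual value is $x$. As $\sigma_t(0)=b_t$ is not eventually constant, (ii) holds. ∎

We now apply 2.1 at every coordinate in increasing order. A coordinate may be thinned out infinitely often. The parameters $F$ and $k$ ensure that a full tree remains.

**2.2 Lemma:** Let $S$ be a countable set of ordinals. For each $\beta\in S$ there are a Borel map $U_\beta$ from $(\omega^\omega)^{S\cap\beta}$ to the full trees and a Borel map
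$$D_\beta:(\omega^\omega)^{S\cap\beta}\times2^\omega\to\omega^\omega$$
with the following property. Suppose that $g(\gamma)\in[U_\gamma(g{\restriction}\gamma)]$ for all $\gamma\in S$. Then for each $\beta\in S$ at least one of the following holds:

(i) $g(\beta)=D_\beta(g{\restriction}\beta,f(g))$.

(ii) $f(g)=f(g{\restriction}\beta\cup\sigma)=f(g{\restriction}\beta\cup\tau)$ for some states $\sigma,\tau$ on $S\setminus\beta$ with $\sigma(\beta)\ne\tau(\beta)$.

Proof: We may assume that $S$ is an ordinal. Fix an injection $e:S\to\omega$. By recursion on $\beta$ we define full trees $T_{\beta,\gamma}(h)$, for $\beta\le\gamma\in S$ and $h\in(\omega^\omega)^\beta$, as Borel functions of $h$. For $\alpha<\beta$ we maintain:

1. $T_{\beta,\gamma}(h)\subseteq T_{\alpha,\gamma}(h{\restriction}\alpha)$.
2. If $e(\xi)\ge\max(e(\gamma),n)$ for all $\xi\in[\alpha,\beta)$, then $T_{\beta,\gamma}(h)\le_nT_{\alpha,\gamma}(h{\restriction}\alpha)$.

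Let $T_{0,\gamma}:=\omega^{<\omega}$.

Suppose that the trees $T_{\beta,\gamma}(h)$ are given. Apply 2.1 to these trees and to the continuous function $w\mapsto f(h\cup w)$ on $K^{S\setminus\beta}$. Use $\beta$ as the distinguished element, and take
$$F:=\{\gamma\in S:\gamma>\beta,\ e(\gamma)\le e(\beta)\},\qquad k:=e(\beta).$$
Let $U_\beta(h)$ and $D_\beta(h,\cdot)$ be the resulting $U$ and $D$. For $\gamma>\beta$ put
$$T_{\beta+1,\gamma}(h^\frown b):=\begin{cases}U^b_\gamma&\text{if }b\in[U_\beta(h)],\\ T_{\beta,\gamma}(h)&\text{otherwise.}\end{cases}$$
These maps are Borel by the last assertion of 2.1, and (1) and (2) continue to hold.

For a limit $\beta$, let $T_{\beta,\gamma}(h):=\bigcap_{\alpha<\beta}T_{\alpha,\gamma}(h{\restriction}\alpha)$. Since $e$ is injective, there is an increasing sequence $\langle\alpha_n\rangle$, cofinal in $\beta$, such that $e\ge\max(e(\gamma),n)$ on $[\alpha_n,\beta)$. Suppressing $h$, we get from (2) that
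$$T_{\alpha_{n+1},\gamma}\le_nT_{\alpha_n,\gamma}.$$
So the intersection is the limit of a fusion sequence of full trees. It is therefore full, and it is $\le_nT_{\alpha_n,\gamma}$ for each $n$. If $\alpha$ and $n$ are as in (2), choose $m\ge n$ with $\alpha_m>\alpha$. Then $T_{\beta,\gamma}\le_mT_{\alpha_m,\gamma}\le_nT_{\alpha,\gamma}$, so (2) holds at $\beta$.

Finally, let $g$ be as in the lemma, and let $\beta\in S$. For every $\gamma>\beta$,
$$g(\gamma)\in[U_\gamma(g{\restriction}\gamma)]\subseteq[T_{\gamma,\gamma}(g{\restriction}\gamma)]\subseteq[T_{\beta+1,\gamma}(g{\restriction}(\beta+1))].$$
Also $g(\beta)\in[U_\beta(g{\restriction}\beta)]$. So the restriction of $g$ to $S\setminus\beta$ satisfies the hypothesis of the instance of 2.1 used at $\beta$. This gives (i) or (ii). ∎

## §3. The Laver and Miller models

In this section $P_\kappa$ is a tree iteration.

**3.1 Lemma:** Suppose that $(q,\langle F_n\rangle)$ reads $\dot x$. Let $S$, $f$, $g$ be as in 1.8, and let $U_\beta$, $D_\beta$ be given by 2.2 in $V$. Then some $q'\le q$ forces that for every $\beta\in S$, (i) or (ii) of 2.2 holds.

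Proof: For $\beta\in S$, let $q'(\beta)$ be a $P_\beta$-name for
$$q(\beta)\circ U_\beta(g{\restriction}\beta)$$
if $q{\restriction}\beta\in G_\beta$, and for $q(\beta)$ otherwise. Then $q'\le q$, and $q'$ forces $g(\beta)\in[U_\beta(g{\restriction}\beta)]$ for all $\beta\in S$. The property in 2.2 is a $\Pi^1_1$ statement about the codes of the functions involved, so it remains true in $V[G]$. ∎

**3.2 Proof of 0.6:** The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear.

For $(1)\Rightarrow(3)$, let $\dot z$ be a $P_\delta$-name, and suppose that $p$ forces $\dot x\notin V_\beta$ for all $\beta<\delta$. It is enough to find $q'\le p$ and a Borel function $H$ with $q'\Vdash\dot z=H(\dot x)$.

By 1.8, choose $(q,\langle F_n\rangle)$ with $q\le p$ that reads both names. Let $f$ be the function associated with $\dot x$, and $f'$ the one associated with $\dot z$. By 1.8(2) we may regard $f'$ as a function on $K^{S\cap\delta}$. Apply 3.1 to $\dot x$ to get $q'$.

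For $y\in2^\omega$, define $h_y\in(\omega^\omega)^{S\cap\delta}$ by the recursion
$$h_y(\beta):=D_\beta(h_y{\restriction}\beta,y),$$
and let $H(y):=f'(h_y)$. As $S$ is countable, $H$ is Borel.

Let $G$ be generic with $q'\in G$, and let $\beta\in S\cap\delta$. For every state $\sigma$ on $S\setminus\beta$ we have $f(g{\restriction}\beta\cup\sigma)\in V_\beta$. But $f(g)=x\notin V_\beta$. So 2.2(ii) fails at $\beta$, and therefore
$$g(\beta)=D_\beta(g{\restriction}\beta,x).$$
By induction, $h_x=g{\restriction}\delta$. Hence $H(x)=f'(g{\restriction}\delta)=z$. ∎

To handle all intermediate models, we need to extract a new real from a new set of ordinals.

**3.3 Lemma:** Let $\beta<\kappa$, and let $A\in V[G]\setminus V_\beta$ be a set of ordinals. Then there is a countable set $C\in V$ such that $A\cap C\notin V_\beta$.

Proof: By 1.6(3) it is enough to find such a $C$ in $V_\beta$. So by 1.6(4) we may assume $\beta=0$. Let $p_0$ force that $\dot A\subseteq\theta$ and $\dot A\notin V$.

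We build a fusion sequence $p_{n+1}\le_{F_n,n}p_n$, with $0\in F_0$, together with a sequence $\langle\xi_n\rangle$ of ordinals below $\theta$. At stage $n$ we will *list* countably many ordinals. By bookkeeping, each of them will be $\xi_m$ for some $m\ge n$.

At stage $n$, go through the finitely many pairs $\sigma,\tau\in\Sigma(F_n,n)$ with $\sigma(0)\neq\tau(0)$. For each pair, replace the current condition $p$ by a $\le_{F_n,n}$-extension, as follows.

*Case 1:* There are $\xi<\theta$, $u\le_{F_n,0}p^{F_n,n,\sigma}$ and $u'\le_{F_n,0}p^{F_n,n,\tau}$ that decide "$\xi\in\dot A$" in opposite ways.

Apply 1.7(2) twice to get an extension whose $\sigma$-component is below $u$ and whose $\tau$-component is below $u'$. List $\xi$.

*Case 2:* Not Case 1.

By 1.7(3), for each $\xi$ the $\tau$-component has a $\le_{F_n,0}$-extension deciding "$\xi\in\dot A$". So all $\le_{F_n,0}$-extensions of the $\sigma$-component that decide this sentence decide it in the same way. Let $B\in V$ be the set of those $\xi<\theta$ for which the decision is positive. Since $p\Vdash\dot A\ne B$, we can use 1.6(2) to force $\min(\dot A\mathbin\triangle B)$ into a countable set. List all members of that set.

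When all pairs have been treated, use 1.7(4) to obtain $p_{n+1}$, all of whose $(F_n,n)$-components decide "$\xi_n\in\dot A$".

Let $q$ be the limit of the fusion sequence. Let $\dot x$ be a name for the characteristic function of $\{n:\xi_n\in\dot A\}$. Then $(q,\langle F_n\rangle)$ reads $\dot x$. Let $S$ and $f$ be as in 1.8.

*Claim:* If $\sigma,\tau$ are states on $S$ with $\sigma(0)\ne\tau(0)$ and $f(\sigma)=f(\tau)$, then $q\Vdash\dot x\neq f(\sigma)$.

*Proof of the claim:* Choose $n$ with $\sigma,\tau\in\Sigma(F_n,n)$, and consider the treatment of this pair at stage $n$. For $m\ge n$, the bit $f(\sigma)(m)$ is the value of $\dot x(m)$ decided by $q^{F_m,m,\sigma}$. By 1.7(1), this condition is a $\le_{F_n,0}$-extension of the $\sigma$-component of each condition used at stage $n$. The same is true for $\tau$.

In Case 1, take $m\ge n$ with $\xi_m=\xi$. Then $f(\sigma)(m)\ne f(\tau)(m)$, contrary to our assumption.

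So Case 2 occurred. For all $m\ge n$ we then have $f(\sigma)(m)=1$ iff $\xi_m\in B$. But $q$ forces that $\min(\dot A\mathbin\triangle B)=\xi_m$ for some $m\ge n$. This proves the claim.

Now take $q'\le q$ from 3.1. By the claim, $q'$ forces that 2.2(ii) fails at $\beta=0$. So it forces that $g(0)$, and hence $r_0$, belongs to $V[\dot x]$. In particular $q'\Vdash\dot x\notin V$, and $C:=\{\xi_n:n<\omega\}$ is as required. ∎

**3.4 Proof of 0.7:** By the intermediate model theorem [8, Lemma 15.43], $W$ is a generic extension of $V$. So $W=V[A]$ for a set $A$ of ordinals, and $\delta$ is least with $A\in V_\delta$. Let $z\in V_\delta$ be a real. We show that $z\in W$. We may assume that $\delta(z)>0$.

By 1.6(3), there are ordinals $\beta_n<\delta(z)$ with $\sup_n(\beta_n+1)=\delta(z)$. Since $A\notin V_{\beta_n}$, Lemma 3.3 gives countable sets $C_n\in V$ with $A\cap C_n\notin V_{\beta_n}$. Cover $\bigcup_nC_n$ by a countable set $C\in V$. Using an enumeration of $C$ from $V$, code $A\cap C$ by a real $x\in W$.

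Then $x\notin V_{\beta_n}$ for all $n$, so $\delta(x)\ge\delta(z)$. By 0.6, $z\in V[x]\subseteq W$.

If $\delta$ is countable, then $\langle r_\beta:\beta<\delta\rangle$ is coded by a real of $V_\delta$, so it belongs to $W$. This sequence determines $G_\delta$ over $V$. Hence $W=V_\delta$. ∎

## §4. The Mathias model

In this section $P_\kappa$ is a Mathias iteration, and $K=\mathcal P(\omega)$. The components of a Mathias condition share their infinite part, so they cannot be thinned out independently. A simpler form of the argument for 2.1 still recovers part of $r_0$.

**4.1 Proof of 0.9(1):** Let $p\Vdash\dot x\notin V$. Choose $(q,\langle F_n\rangle)$ reading $\dot x$, with $q\le p$, and let $S$, $f$, $g$ be as in 1.8. Write $q(0)=(a,A)$. Fix an injection $e:S\to\omega$ with $e(0)=0$.

We define $i_0<i_1<\cdots$ in $V$. Given $i_j$ for $j<t$, let $\Sigma_t$ be the finite set of states $\sigma$ such that
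$$\sigma(\beta)\subseteq\{i_j:e(\beta)\le j<t\}\quad\text{for all }\beta\in S.$$
Choose $m_t$ so that distinct members of $f[\Sigma_t]$ differ below $m_t$. By uniform continuity, choose $i_t$ so large that $f(w){\restriction}m_t$ depends only on $\langle w(\beta)\cap i_t:\beta\in S\rangle$.

Let $q'(0):=q(0)\circ\{i_t:t<\omega\}$. For $\beta\in S\setminus\{0\}$, let $q'(\beta)$ be a name for $q(\beta)\circ(g(0)\setminus i_{e(\beta)})$. Then $q'\le q$.

Suppose that $q'\in G$. Then $\sigma_t:=\langle g(\beta)\cap i_t:\beta\in S\rangle$ belongs to $\Sigma_t$. Moreover, $f(\sigma_t)$ is the unique member of $f[\Sigma_t]$ that agrees with $x$ below $m_t$. So the set
$$Z:=\{t:f(\sigma_{t+1})\neq f(\sigma_t)\}$$
belongs to $V[x]$. The reals $f(\sigma_t)$ lie in $V$ and converge to $x\notin V$, so $Z$ is infinite.

If $t\in Z$, then $\sigma_{t+1}\ne\sigma_t$. So $i_t\in g(\beta)$ for some $\beta$, and hence $i_t\in g(0)$. Thus $\{A(i_t):t\in Z\}$ is an infinite subset of $r_0$ in $V[x]$. If $y$ is its increasing enumeration, then $r_0(n)<y(n)+1$ for all $n$. ∎

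**4.2 Proof of 0.9(2):** Write $r_0=\{a_0<a_1<\cdots\}$. For $c\in2^\omega$ let
$$z_c:=\{a_{2n+c(n)}:n<\omega\}.$$
Let $x:=z_c$, where $c$ is the characteristic function of $r_\alpha$. Since $r_0\in V_\alpha$ and $r_\alpha\notin V_\alpha$, we have $x\notin V_\alpha$. The real $r_\alpha$ dominates all functions in $V_1$. So it is enough to show that every $y\in\omega^\omega\cap V[x]$ is bounded by a function in $V_1$.

By a theorem of Mathias [11], every infinite $z\subseteq r_0$ is Mathias generic over $V$. Its generic filter is $G_z=\{(s,B)\in V:s\subseteq z\subseteq s\cup B\}$. In particular $y=\dot y[G_x]$, where $\dot y\in V$ is a Mathias name for an element of $\omega^\omega$.

Call an infinite set $A\in V$ *good* if the following holds for all $m\in A$, $s\subseteq m+1$ and $n\le m$: either $(s,A\setminus(m+1))$ decides $\dot y(n)$, or none of its $\le_0$-extensions does. Every infinite set has a good subset. To get one, choose its elements in increasing order, and after each choice shrink the remainder finitely many times. By genericity there is a good $A$ such that $r_0\setminus A$ is finite.

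Let $z\subseteq r_0$ be infinite, and let $n<\omega$. Some $(s_0,B)\in G_z$ decides $\dot y(n)$. Take $m\in z$ with $m\ge n$, $s_0\subseteq m$ and $r_0\setminus m\subseteq A$, and put $s:=z\cap(m+1)$. Then $(s,(A\cap B)\setminus(m+1))$ decides $\dot y(n)$. Since $A$ is good, so does $(s,A\setminus(m+1))$. This last condition belongs to $G_{z'}$ for every infinite $z'\subseteq r_0$ with $z'\cap(m+1)=s$.

So in $V_1$, each $c\in2^\omega$ has a basic neighborhood on which a single ground model condition determines $\dot y[G_{z_c}](n)$. By compactness, finitely many of these neighborhoods cover $2^\omega$. Let $h(n)$ be the largest of the corresponding values. This defines a function $h\in V_1$.

The same finitely many basic sets cover $2^\omega$ in $V[G]$, and the same conditions determine the value on them. Hence $y(n)\le h(n)$ for all $n$. ∎
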